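\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Resonant diffusion of a dimer in a washboard potential:\\ line shape, critical point and giant peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic dimer pulled across a periodic substrate has a diffusion peak where the washboard frequency meets its vibration frequency. We determine the low-temperature behavior of this peak rigorously, for dimers of large but finite quality factor. On a cosine substrate it is governed by $g=\sin^2(a_0/2)/(\gamma^3\sqrt{2K})$, where $a_0$ is the rest length, $\gamma$ the damping and $K$ the coupling. There is a sharp threshold, asymptotically at $g=8/3\sqrt3$. Below it, the diffusion coefficient $D$ is proportional to the temperature $T$ and shows a dip followed by a peak. At the critical point, $D$ tends to a nonzero limit, about $0.49\gamma$, as $T\to0$, and we obtain the crossover function around this point. Above the threshold the peak grows exponentially in $1/T$. Each substrate harmonic produces such a resonance, so any number of peaks can occur.
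\end{abstract}
\maketitle

\section{Introduction}

A molecule sliding on a crystal surface, or a pair of linked colloids in an optical lattice, can convert translation into vibration. The simplest model of this process is a harmonic dimer in a tilted periodic potential. A single overdamped particle in such a potential has a diffusion peak at the depinning force \cite{costantini,reimann}. An inertial dimer can have another one, caused by an internal resonance \cite{fusco,braun}.

Heinsalu, Patriarca and Marchesoni \cite{hpm} studied this second peak by simulation. For a dimer of half-integer length they estimated its position as
\begin{equation}
F_2\approx\tfrac12+\gamma\sqrt{2K-\gamma^2/2}. \label{old}
\end{equation}
They concluded that its appearance is decided by the ratio of damping to coupling, and not by the dimer length. Its height, shape and temperature dependence were not derived. Gon\c calves {\it et al.} \cite{goncalves} had obtained an approximate force--velocity curve from power balance and found that it can be bistable.

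Closely related results exist for Josephson junctions coupled to resonators. By linearizing in the noise, Lin and Koshelev \cite{lin} found a phase diffusion proportional to the squared differential resistance. Scheer, V\"oller and Hassler \cite{scheer} studied an overdamped junction coupled to an oscillator. They obtained the cubic response law and the bistability threshold that also appear below, and a violation of the thermodynamic uncertainty relation \cite{barato} by the clock mechanism of Ref.~\cite{pietzonka}. The linearized formula diverges at the threshold. Beyond it, the formula describes only the motion near one metastable state.

Here we treat the full nonlinear dimer on both sides of the threshold and at the threshold itself. The long-time limit is always taken before the low-temperature one. Below the threshold we prove the line shape that Refs.~\cite{goncalves,lin} together suggest, with an error estimate. Our main results are a critical law, in which diffusion survives as $T\to0$, and an exponentially large peak above the threshold. Both have precedents in simpler descriptions. Lindner \cite{lindner} found noise-independent diffusion for a free particle with a postulated cubic friction. Two-state rate arguments predict giant diffusion for other systems with coexisting velocities \cite{speer,sokolov}. To our knowledge, neither effect has been derived for the dimer resonance.

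Section~\ref{model} defines the model. The results are stated in Sec.~\ref{regimes} and proved in Secs.~\ref{running}--\ref{giant}. Commensurate dimers are treated in Sec.~\ref{length}, and Sec.~\ref{conclusion} discusses the limits of the analysis.

\section{Model}
\label{model}

In the units of Ref.~\cite{hpm} the two particles obey
\begin{equation}
\ddot x_{1,2}=-\gamma\dot x_{1,2}-U'(x_{1,2})+F\pm K(x_2-x_1-a_0)+\xi_{1,2}(t), \label{le}
\end{equation}
with independent Gaussian white noises of intensity $2\gamma T$. We allow any smooth substrate $U(x)=\sum_{n\ge1}c_n\cos(nx+\varphi_n)$. Reference~\cite{hpm} has $U=\cos x$. Put
\[
X=\tfrac12(x_1+x_2),\qquad y=\tfrac12(x_2-x_1-a_0),\qquad \omega=\sqrt{2K}.
\]
The stationary velocity and diffusion coefficient are
\[
v=\langle\dot X\rangle,\qquad D=\lim_{t\to\infty}\frac{\mathrm{Var}[X(t)-X(0)]}{2t}.
\]
The free dimer has $D=D_\infty=T/2\gamma$.

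The $k$th harmonic of the substrate is resonant when $kv\approx\omega$. We describe this resonance by
\begin{equation}
\ep=\sqrt{\frac\gamma\omega},\qquad
g=\frac{k^4c_k^2\sin^2(ka_0/2)}{\gamma^3\omega},\qquad
\delta=\frac{2(kF-\gamma\omega)}{\gamma^2},\qquad
\theta=\frac{T}{2\gamma^2}. \label{par}
\end{equation}
When $c_k\sin(ka_0/2)\ne0$, these four numbers determine $\gamma$, $K$, $F$ and $T$. The quality factor of the vibration is $\ep^{-2}$.

In Secs.~\ref{running}--\ref{giant} time is measured in units of $1/\gamma$, so that $v$ and $D$ are in units of $\gamma$ and $D_\infty=\theta$. With $a=(\gamma^3\omega)^{-1/2}$ and independent standard Wiener processes $B_1,B_2$, Eq.~(\ref{le}) becomes
\begin{align}
\ddot X&=-\dot X+\frac{\ep^{-2}+\delta/2}{k}-\frac a\ep\,\cU_X+\sqrt{2\theta}\,\dot B_1,\nonumber\\
\ddot y&=-\dot y-\ep^{-4}y-\frac a\ep\,\cU_y+\sqrt{2\theta}\,\dot B_2,\label{scaled}\\
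\cU(X,y)&=\sum_nc_n\cos(nX+\varphi_n)\cos[n(y+a_0/2)].\nonumber
\end{align}
The state is $Z=(X,\dot X,y,\dot y)$, with $X$ taken modulo $2\pi$ except in displacements. The generator is $\cL=\cL_0+\theta\nabla^2$, where $\nabla=(\partial_{\dot X},\partial_{\dot y})$ and $\cL_0$ generates the noiseless flow $\phi_t$.

\section{Results: Mobility and diffusion}

\subsection{The three regimes of the resonance}
\label{regimes}

Define
\begin{equation}
h(u)=u+\frac{g}{1+u^2},\qquad g_c=\frac{8}{3\sqrt3}.
\end{equation}
The extrema of $h'$ are $h'(\pm1/\sqrt3)=1\mp g/g_c$. For $g\ge g_c$, $h'$ has zeros $u_-\le u_+$, and we put $\delta_\pm=h(u_\mp)$. Outside the closed wedge $\{g\ge g_c,\ \delta_-\le\delta\le\delta_+\}$, the equation $h(u)=\delta$ has one real root, and $h'>0$ there. Define also
\begin{equation}
W(\zeta)=\frac{\zeta^4}4-\frac{m\zeta^2}2,\qquad
\cC(m)=\frac{\int_{-\infty}^{\infty}e^{W(\zeta)}\big[\int_\zeta^\infty x\,e^{-W(x)}dx\big]^2d\zeta}{\int_{-\infty}^{\infty}e^{-W(\zeta)}d\zeta}. \label{C}
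\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $U$, $k$ and $a_0$ with $c_k\sin(ka_0/2)\ne0$. Each of the following statements holds for every sufficiently small $\ep>0$, which is kept fixed as $T\to0$.

{\rm(a) Line shape.} Let $(g,\delta)$ range over a given compact subset of $\{g\ge0\}$ that avoids the wedge, and let $h(u)=\delta$. Then, uniformly,
\begin{equation}
\lim_{T\to0}kv=\omega+\frac\gamma2\,[u+O(g\ep)],\qquad
\lim_{T\to0}\frac D{D_\infty}=\frac1{h'(u)^2}+O(g\ep). \label{shape}
\end{equation}
The $\delta$-derivatives of the error terms are also $O(g\ep)$.

{\rm(b) Critical point.} There are constants $g_*=g_c+O(\ep)$ and $A_1,A_2=1+O(\ep)$, and a smooth curve $\delta_*(g)=1/\sqrt3+3g/4+O(\ep)$, with the following property. Let $T\to0$ with $\delta=\delta_*(g)$ and with
\[
m=A_1\,\frac{g/g_*-1}{k\sqrt\theta}
\]
fixed. Then
\begin{equation}
D/\gamma\to A_2\,\cC(m)/k^2. \label{crit}
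\end{equation}

{\rm(c) Giant peak.} Let $g$ lie in a given compact subset of $(g_c,\infty)$. There are $c,C>0$, depending on the dimer, such that for all small $T$
\begin{equation}
e^{c/T}\le\max_{\delta_--1\le\delta\le\delta_++1}D\le e^{C/T}. \label{big}
\end{equation}

For $U=\cos x$, all the error terms hold with $\ep^2$ in place of $\ep$.}

\medskip
We first spell out the consequences for $U=\cos x$. Up to a relative error $O(\gamma/\omega)$, the threshold is
\begin{equation}
\gamma^3\sqrt{2K}=\frac{3\sqrt3}{8}\sin^2\frac{a_0}2. \label{thr}
\end{equation}
For $g<g_c$, the $\delta$-derivative of $h'^{-2}$ is $-2h''/h'^4$, with $h''=g(6u^2-2)/(1+u^2)^3$. After division by $g$ it has exactly two zeros. They are simple, so they survive the error term. The limiting curve therefore has exactly one dip $(-)$ and one peak $(+)$ in the resonance window:
\begin{equation}
F_\pm=\gamma\omega\pm\frac{\gamma^2}{2\sqrt3}+\frac{3\sin^2(a_0/2)}{8\gamma\omega}+O\Big(\frac{\gamma^3}\omega\Big),\qquad
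\frac{D_\pm}{D_\infty}=\frac1{(1\mp g/g_c)^2}+O(g\ep^2). \label{peaks}
\end{equation}
This replaces Eq.~(\ref{old}) for stiff dimers. In particular, as $K\to\infty$ at any fixed $\gamma$, the offset $F_+-\gamma\omega$ tends to $\gamma^2/2\sqrt3$ instead of $1/2$.

The case $m=0$ of (b) concerns one fixed dimer under one fixed force. Its diffusion coefficient tends to $A_2\,\cC(0)\gamma$ as the noise is switched off, where
\[
\cC(0)=\frac{\pi}{2\Gamma(1/4)}\int_0^\infty x^{-1/2}e^{x^2}\mathrm{erfc}^2(x)\,dx\approx0.49 .
\]
Laplace's method gives $\cC(m)\sim m^{-2}$ for $m\to-\infty$, which matches the peak height in Eq.~(\ref{peaks}). For $m\to+\infty$ it gives $\ln\cC(m)\sim m^2/4=A_1^2\gamma^2(g/g_*-1)^2/2T$, which is the onset of the growth in Eq.~(\ref{big}).

Diffusion can also be strongly suppressed. At $\delta=\delta_-$ the simple root of $h(u)=\delta$ is $(1-u_+^2)/2u_+$. There $h'=(3u_+^2-1)^2/(u_+^2+1)^2$, which tends to $9$ for large $g$. Just outside the wedge, $D/D_\infty$ therefore comes arbitrarily close to $1/81$. So does the uncertainty product $2FD/Tv$, which is at least $1$ for overdamped motion.

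Finally, suppose that a substrate has $c_k\sin(ka_0/2)\ne0$ for $N$ values of $k$. The resonance windows are disjoint for small $\ep$. At any fixed damping, a sufficiently stiff and cold dimer thus has at least $N$ resonant peaks. If instead $\gamma^3\omega$ is fixed at a small enough value, all $N$ peaks are giant.

\subsection{Noiseless running states}
\label{running}

Shift the origin so that $\varphi_k=0$. Introduce $z=(P,w)\in\mathbb R\times\mathbb C$ by
\[
p=k\dot X-\ep^{-2},\qquad P=p+k^2a\ep\,\cU(X,0),\qquad
\dot y+i\ep^{-2}y=\frac{\sqrt2}{k\ep}\,we^{ikX}.
\]
At $\theta=0$, Eq.~(\ref{scaled}) is exactly
\begin{align}
\dot P&=-p+\frac\delta2+ka\ep\,p\,\cU_X(X,0)-\frac{ka}\ep\,[\cU_X(X,y)-\cU_X(X,0)],\nonumber\\
\dot w&=-(\tfrac12+ip)w-\tfrac12w^*e^{-2ikX}-\frac{ka}{\sqrt2}\,e^{-ikX}\cU_y(X,y). \label{exact}
\end{align}
Write this as $\dot z=G(X,z)$. Since $y=(\sqrt2\ep/k)\,\mathrm{Im}(we^{ikX})$, the field $G$ is smooth through $\ep=0$.

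Every orbit eventually stays in a ball $|z|\le C$ that does not depend on $\ep$. Indeed, $y$ is a damped linear oscillator with a force bounded by $C/\ep$, which bounds $w$. The first equation then reads $\dot P=-[1+O(\ep)]P+O(1)$.

The average of $G$ over $X$ at $\ep=0$ is the field $\bar G$ given by
\begin{equation}
\dot P=-P+\frac\delta2-2b\,\mathrm{Re}\,w,\qquad \dot w=-(\tfrac12+iP)w+b,\qquad
b=\frac{k^2ac_k\sin(ka_0/2)}{2\sqrt2}. \label{avg}
\end{equation}
Here $8b^2=g$. The equilibria are $P=u/2$, $w=2b/(1+iu)$, with $h(u)=\delta$.

Because translation and vibration have the same damping, $J=P+|w|^2$ satisfies the closed equation
\[
\dot J=-J+\delta/2 .
\]
On the surface $J=\delta/2$ we are left with a driven Duffing oscillator in its rotating frame,
\[
\dot w=-[\tfrac12+i(\delta/2-|w|^2)]w+b .
\]
This planar flow has divergence $-1$, so it has no periodic orbit. By Poincar\'e recurrence and the Poincar\'e--Bendixson theorem, every compactly supported invariant measure of Eq.~(\ref{avg}) is carried by equilibria. The eigenvalues at an equilibrium are $-1$ and the roots of
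\begin{equation}
\Lambda^2+\Lambda+\tfrac14(1+u^2)h'(u)=0. \label{eig}
\end{equation}

These facts transfer to $\ep>0$ as follows. Given a smooth $f(z)$, choose a periodic $f_1(X,z)$ with $\partial_Xf_1=k(\bar G-G|_{\ep=0})\cdot\partial_zf$. Then
\[
\cL_0(f+\ep^2f_1)=\bar G\cdot\partial_zf+O(\ep).
\]
Hence any limit as $\ep\to0$ of the $z$-marginals of invariant probability measures $\rho_0$ of Eq.~(\ref{exact}) is invariant for Eq.~(\ref{avg}). By compactness,
\begin{equation}
\sup_{\rho_0}\int|\bar G|\,d\rho_0\to0\qquad(\ep\to0), \label{conc}
\end{equation}
uniformly for bounded $g$ and $\delta$.

Next use $X$ as the independent variable, so that $dz/dX=k\ep^2G/(1+\ep^2p)$. The return map from any section $X_0$ to $X_0+2\pi$, and its return time, have the form
\[
\Pi(z)=z+2\pi k\ep^2\cG(z),\qquad t(z)=\frac{2\pi k}{\ep^{-2}+\hat u(z)/2}.
\]
The functions $\cG$ and $\hat u$ are smooth in $z$ and in all parameters. At $\ep=0$ they equal $\bar G$ and $2P$.

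At $\ep=0$ the equations $\hat u=u$ and $\cG=0$ determine $P$, $w$ and $\delta$ in turn, each with an invertible derivative. The implicit function theorem therefore gives a smooth family of periodic running states $\Gamma$, with velocity $v_0$:
\begin{equation}
z=z(u),\qquad \delta=h_\ep(u)=h(u)+O(\ep),\qquad kv_0=\ep^{-2}+u/2. \label{family}
\end{equation}
Their Floquet exponents are the eigenvalues of $\partial_z\cG$, up to factors $1+O(\ep^2)$.

Suppose $h'(u)>0$. By Eq.~(\ref{eig}), $\partial_z\bar G$ is negative definite in a suitable scalar product. So $\Pi$ contracts a ball about $z(u)$ whose radius does not depend on $\ep$. Since $z$ moves by $O(\ep^2)$ between sections, a slightly smaller ball lies in the basin of $\Gamma$ for every $X$.

Outside the wedge, $\bar G$ has only one zero. By Eq.~(\ref{conc}), every invariant measure then gives positive mass to this ball. Time averages along any orbit accumulate at invariant measures, so every orbit enters the ball. Thus $\Gamma$ is {\it globally attracting}.

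\subsection{From running states to the diffusion coefficient}
\label{tools}

Now fix $\ep$. Constants $c,C>0$ may depend on it, but not on $\theta$. We use two published results.

The first concerns Langevin equations with smooth, globally Lipschitz drift and fixed nondegenerate noise on the velocities. For times in a compact subinterval of $(0,\infty)$, their transition density has a Gaussian lower bound centered on the noiseless orbit. The drift enters the constants only through its Lipschitz constant (Ref.~\cite{dm}, Theorem 1.1). Applied to $[Z_t-\phi_t(Z_0)]/\sqrt\theta$, with $X$ unwrapped, this gives
\begin{equation}
p_t(Z,Z')\ge c\,\theta^{-2}\exp\big(-C|Z'-\phi_tZ|^2/\theta\big),\qquad 1\le t\le t_1, \label{dens}
\end{equation}
for any fixed $t_1$.

The second is Harris's theorem \cite{msh}. Since the substrate force is bounded, there is a positive quadratic form $Q(\dot X,y,\dot y)$ with $\cL Q^n\le C_n-cQ^n$. Together with Eq.~(\ref{dens}), this gives a unique stationary law $\rho$, whose averages we denote by $\langle\cdot\rangle$. Convergence to $\rho$ is exponential in the supremum norms with weight $1+Q^n$, locally uniformly in $F$. In particular, $v$ and $D$ exist and are continuous in $F$.

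For continuous $r$ of polynomial growth, the equation $-\cL\hat r=r-\langle r\rangle$ then has a continuous solution with the same growth bound, and
\[
\Sigma(r)^2:=\lim_{t\to\infty}\frac1t\,\mathrm{Var}\int_0^tr(Z_{t'})\,dt'=2\big\langle(r-\langle r\rangle)\,\hat r\big\rangle .
\]
Suppose that $\Psi-X$ is smooth, periodic in $X$ and compactly supported, and that $\cL\Psi=v_0+r$. It\^o's formula and the triangle inequality in $L^2$ give
\begin{equation}
v=v_0+\langle r\rangle,\qquad
\Big|\sqrt{2D}-\sqrt{2\theta\langle|\nabla\Psi|^2\rangle}\Big|\le\Sigma(r). \label{master}
\end{equation}
The following lemma controls $\Sigma(r)$ as $\theta\to0$. It uses stopping times, which avoids waiting for the slow mixing of the phase along $\Gamma$.

\medskip\noindent{\bf Lemma.} {\it Let $V\ge0$ be smooth and comparable to $Q$ at infinity. Let $V$, the numbers $\lambda,\beta\in(0,1]$ and a probability measure $\nu$ depend on $\theta$. Assume that

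{\rm(i)} $\cL V\le\lambda(1-V)$ and $\theta|\nabla V|^2\le C\lambda V$;

{\rm(ii)} from each point with $V\le R$ there is a stopping time $\tau\le C/\lambda$ such that the law of $Z_\tau$ dominates $\beta\nu$.

\noindent Here $R$ is a large constant determined by the constant in {\rm(i)}. Then $\langle V^n\rangle\le C_n$ for all $n$, and $\Sigma(r)^2\le C/\beta\lambda$ whenever $|r|\le1+V^2$.}

\medskip\noindent{\it Proof.} By (i), $\cL V^n\le n\lambda V^{n-1}(C_n-V)$, which bounds the moments. It also shows that $Y=1+V^2$ satisfies $\cL Y\le\lambda(C_0-Y)$ for some $C_0\ge1$.

Normalize $\hat r$ by $\int\hat r\,d\nu=0$, and let $M$ be the maximum of $|\hat r|$ on $\{Y\le2C_0\}$. Outside this set $\cL Y\le-\lambda Y/2$. Stopping the martingale $\hat r(Z_t)+\int_0^t(r-\langle r\rangle)dt'$ on entry into the set gives
\[
|\hat r|\le M+CY/\lambda .
\]
For a starting point inside the set, stop at $\tau$ instead. The mean of $Y$ stays bounded up to that time. The part $\beta\nu$ of the final law contributes zero, and the rest has mass $1-\beta$. Hence $M\le C/\lambda+(1-\beta)M$. It follows that $|\hat r|\le CY/\beta\lambda$ and $\Sigma(r)^2\le C\langle Y^2\rangle/\beta\lambda$. \hfill$\square$

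\medskip
We shall need to extend a strict local Lyapunov function $\cV$ of a globally attracting $\Gamma$ to the whole space. Take $\eta$ small and replace $\cV$ by
\begin{equation}
\chi_1\cV+M_1\chi_2\int_0^\infty\chi_0(\phi_tZ)\,dt+M_2\,\chi_3(Q). \label{glue}
\end{equation}
The cutoff $\chi_1$ equals $1$ on $\{\cV\le2\eta\}$. The function $\chi_0\ge0$ vanishes on $\{\cV\le\eta\}$ and equals $1$ outside $\{\cV\le2\eta\}$. For a large $R_0$, the cutoff $\chi_2$ equals $1$ on $\{Q\le2R_0\}$. The nondecreasing function $\chi_3$ vanishes below $R_0$ and grows linearly above $2R_0$.

Applying $\cL_0$ to the integral gives $-\chi_0$. Choosing first $M_1$ and then $M_2$ large, we obtain $\cL_0\cV\le-c\cV$ outside the original set $\{\cV\le\eta\}$, on which $\cV$ is unchanged. In both applications below, $\cV$ is comparable to the squared distance from $\Gamma$, with $|\nabla\cV|^2\le C\cV$ and $|\nabla^2\cV|\le C$.

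\subsection{The line shape}
\label{line}

Let $\Gamma$ be any linearly stable, globally attracting running state. Floquet theory provides a local function $\cV$, quadratic in the transverse displacement, and a phase $\Theta=X+\psi$ with $\psi$ periodic, such that
\begin{equation}
\cL_0\cV\le-c\cV,\qquad \cL_0\Theta=v_0+O(\cV). \label{floq}
\end{equation}
After the extension (\ref{glue}), condition (i) holds with $V=c\cV/\theta$ and constant $\lambda$.

Fix $Z_*\in\Gamma$ and let $\nu$ be the uniform law on the ball of radius $\sqrt\theta$ about it. A noiseless orbit starting in $\{V\le R\}$ passes within $C\sqrt\theta$ of $Z_*$ once per period. By Eq.~(\ref{dens}), condition (ii) holds with constant $\beta$.

Define $\Psi$ by cutting off $\psi$ away from $\Gamma$. Then $|r|\le C\theta(1+V)$, so $\langle r\rangle$ and $\Sigma(r)$ are $O(\theta)$. Moreover, $\rho$ converges to the only invariant measure of the flow, which is the time average on $\Gamma$. Denoting that average by an overline, Eq.~(\ref{master}) gives
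\begin{equation}
v\to v_0,\qquad D/\theta\to d:=\overline{|\nabla\Theta|^2}. \label{phase}
\end{equation}
The estimates are uniform over compact families of such states.

To evaluate $d$, integrate Eq.~(\ref{floq}) over one return. This gives $\psi(\Pi z)-\psi(z)=v_0t(z)-2\pi$ up to second order in $z-z(u)$. Differentiating at the fixed point,
\begin{equation}
k\,\partial_z\psi\;\partial_z\cG=-\frac{\partial_z\hat u}{2+\ep^2u}. \label{adj}
\end{equation}
So $\partial_z\psi$ is smooth through $\ep=0$ on every section. Differentiating Eq.~(\ref{family}) gives
\begin{equation}
\partial_z\cG\;z'(u)=-h_\ep'(u)\,\partial_\delta\cG,\qquad \partial_z\hat u\cdot z'(u)=1. \label{tangent}
\end{equation}
At $\ep=0$, $\partial_\delta\cG$ is half the unit vector along $P$. Applying Eq.~(\ref{adj}) to $z'(u)$ then yields $k\partial_P\psi=1/h'(u)$. Now $\partial_{\dot X}=k\partial_P$, while $\partial_{\dot y}$ is $k\ep/\sqrt2$ times a unit derivative in the $w$ plane. Therefore $d$ is a smooth function of $(\ep,a,\delta)$ that equals $h'(u)^{-2}$ at $\ep=0$.

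At $a=0$ the dimer is free, so $d=1$ and $u=\delta$ for every $\ep$. The terms of first order in $a$ are linear in $U$ and unchanged when $U$ is translated. Averaging over translations replaces $U$ by zero, so these terms vanish. By Taylor's theorem the errors, and their $\delta$-derivatives, are $O(a^2\ep)=O(g\ep)$. This proves (a).

For $U=\cos x$, Eq.~(\ref{exact}) and the noise directions are invariant under $(\ep,X)\to(-\ep,X+\pi)$. The function $h_\ep$, the Floquet exponents and the cycle averages used here and below are then even in $\ep$. This improves $\ep$ to $\ep^2$ in all error terms.

\subsection{The critical point}
\label{critical}

{\it Location.} At $(u,g)=(1/\sqrt3,g_c)$ we have $h'=h''=0$, $h'''=9/2$ and $\partial_gh'=-1/g_c$. So $h_\ep'=h_\ep''=0$ has a solution $(u_*,g_*)$ within $O(\ep)$ of this point. Let $\delta_*(g)$ be the value of $h_\ep(u_*)$ at coupling $g$, and let $\Gamma$ be the corresponding running state.

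At $g=g_*$ one Floquet exponent $\Lambda$ vanishes, and the other two are close to $-1$. Let $l$ be the left eigenvector of $\partial_z\cG$ belonging to $\Lambda$. Multiplying Eq.~(\ref{tangent}) by $l$ gives
\begin{equation}
\Lambda=-h_\ep'(u)\,\frac{l\cdot\partial_\delta\cG}{l\cdot z'(u)}\,[1+O(\ep^2)]. \label{slow}
\end{equation}
The denominator is nonzero because the zero eigenvalue is simple. Comparison with Eq.~(\ref{eig}) shows that the fraction is $1/3+O(\ep)$ at the critical point.

{\it Normal form.} Normalization along a closed orbit \cite{iooss} gives coordinates $\Theta=X+\psi$, $q\in\mathbb R$ and $s\in\mathbb R^2$, depending smoothly on $g$, in which $\Gamma=\{q=s=0\}$ and
\begin{align}
\cL_0\Theta&=v_0+v_1q+O(\cV),\nonumber\\
\cL_0q&=\Lambda q+n_2q^2-n_3q^3+O(\cV^2),\qquad \cV=q^2+|s|^2,\label{nf}\\
\cL_0s&=Bs+O(\cV).\nonumber
\end{align}
The constant matrix $B$ satisfies $s\cdot Bs\le-c|s|^2$. Each term that was removed is nonresonant, because it either contains $s$ or has zero mean over $\Theta$.

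We read off the coefficients from the family (\ref{family}) at $g=g_*$. Along it, $\delta-\delta_*=O((u-u_*)^3)$, $s=O(q^2)$, and $q$ is proportional to $u-u_*$ at first order. By Eq.~(\ref{nf}), its members have slow exponent $2n_2q-3n_3q^2+O(q^3)$ and velocity $v_0+v_1q+O(q^2)$. By Eqs.~(\ref{slow}) and (\ref{family}), the leading terms of the same quantities are $-[\frac34+O(\ep)](u-u_*)^2$ and $v_0+(u-u_*)/2k$.

Thus $n_2=0$ and $n_3>0$ at $g=g_*$. Scale $q$ so that $n_3=1$. Then $dq/du=\frac12+O(\ep)$. On $\Gamma$ the gradient $\partial_zq$ is a multiple of $l$, so the value of the fraction in Eq.~(\ref{slow}) gives $\partial_Pq=\frac13+O(\ep)$. At the critical point we therefore have
\begin{equation}
v_1=\frac1k+O(\ep),\qquad
\sigma^2:=\overline{|\nabla q|^2}=\frac{k^2}9+O(\ep),\qquad
g_*\frac{d\Lambda}{dg}=\frac13+O(\ep). \label{coef}
\end{equation}

{\it Global attraction.} Rescale $s$ so that the $q^2$ term in its equation is small. At $g=g_*$ we then have $\cL_0\cV\le-c(q^4+|s|^2)$ near $\Gamma$.

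The same construction applies to the autonomous field $\cG$. It gives a function $\cV_1$ with $\cG\cdot\partial_z\cV_1\le-c(q^4+|s|^2)$ and $|\cG|^2\le C(q^4+|s|^2)$. Since $\cG$ is smooth through $\ep=0$, these constants and the neighborhood can be chosen independently of $\ep$. For small $\ep$ the difference
\[
\cV_1\circ\Pi-\cV_1=2\pi k\ep^2\,\cG\cdot\partial_z\cV_1+O(\ep^4|\cG|^2)
\]
is then negative away from the fixed point. So the basin contains a ball of radius independent of $\ep$. As before, Eq.~(\ref{conc}) makes the critical $\Gamma$ globally attracting. The extension (\ref{glue}), with its last two terms constructed at $g_*$, remains valid for $g$ near $g_*$.

{\it Scaling.} Put $\ell=(\sigma^2\theta)^{1/4}$ and $\zeta=q/\ell$. Define $A_1=(kg_*/\sigma)\,d\Lambda/dg$ and $A_2=k^2v_1^2$ at the critical point. Both are $1+O(\ep)$ by Eq.~(\ref{coef}). At fixed $m$ we have $\Lambda=m\ell^2+O(\ell^4)$ and $n_2=O(\ell^2)$. Near $\Gamma$,
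\[
\cL\cV\le-c\cV^2+C\ell^2\cV+C\ell^4\le\ell^2(C'\ell^2-\cV).
\]
The last bound also holds away from $\Gamma$. So condition (i) holds with $V=\cV/C'\ell^2$ and $\lambda=\ell^2$.

On the critical $\Gamma$ write $|\nabla q|^2=\sigma^2[1+e(\Theta)]$. The function $e$ has zero mean, so $v_0j'=-e$ has a periodic solution $j$. For any $f$ with bounded derivatives, Eq.~(\ref{nf}) gives
\begin{equation}
\cL f(\zeta)=\ell^2\big[(1+e)f''-W'f'\big]+O\big(\ell^3(1+V^2)\big). \label{gen}
\end{equation}

{\it Condition (ii).} Start with $V\le R$. Since $V-\lambda t$ is a supermartingale, $V$ remains bounded in probability on $[0,2\ell^{-2}]$. It\^o's formula for $j(\Theta)$ shows that $\ell^2\int e\,dt\to0$ on this interval. By Eq.~(\ref{gen}) and the martingale central limit theorem, $\zeta$ converges in law, on the time scale $\ell^{-2}$, to the diffusion with generator $f''-W'f'$. Hence $q$ vanishes at some time in $[\ell^{-2},2\ell^{-2}]$ with probability at least $c$, uniformly in the starting point.

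Fix a small $\eta>0$. In the variation-of-constants formula for $s$, the initial value has decayed by these times. The drift remainder contributes $O(\ell^2)=O(\sqrt\theta)$. The noise contributes $\sqrt\theta$ times a process whose suprema over unit intervals have bounded moments of all orders. Thus $|s|\le\theta^{1/2-\eta}$ throughout $[\ell^{-2},2\ell^{-2}]$, with probability tending to one.

Now take a point with $q=0$ and $|s|\le\theta^{1/2-\eta}$. By Eq.~(\ref{nf}), its noiseless orbit comes within $C\sqrt\theta$ of $Z_*$ in a time at most $C+C\eta\ln(1/\theta)$. By Eq.~(\ref{dens}), staying within $\sqrt\theta$ of this orbit at successive integer times costs a constant factor per step. So (ii) holds with the same $\nu$ as before and $\beta=c\,\theta^{C\eta}$, where $C$ does not depend on $\eta$.

{\it The limit of $D$.} Let $\Phi$ be the odd function with $\Phi'(\zeta)=e^{W(\zeta)}\int_\zeta^\infty xe^{-W(x)}dx$. It solves $\Phi''-W'\Phi'=-\zeta$. Integration by parts shows that $\Phi$ and all its derivatives are bounded. Take
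\[
\Psi=\Theta+v_1\big[\ell^{-1}\Phi(\zeta)+\ell\,j(\Theta)\Phi''(\zeta)\big].
\]
By Eqs.~(\ref{nf}) and (\ref{gen}), the three terms contribute to $\cL\Psi$, respectively,
\[
v_0+v_1q,\qquad -v_1q+v_1\ell e\Phi'',\qquad -v_1\ell e\Phi'',
\]
each with an error $O(\ell^2(1+V^2))$. Hence $|r|\le C\ell^2(1+V^2)$. This bound survives cutting off $\Psi-X$, since $V\ge c\ell^{-2}$ where the cutoff acts. For small $\eta$ the Lemma gives
\[
\Sigma(r)^2\le C\ell^2\theta^{-C\eta}\to0 .
\]

The remaining term in Eq.~(\ref{master}) is $\theta\langle|\nabla\Psi|^2\rangle=v_1^2\langle(1+e)\Phi'^2\rangle+o(1)$. Here the mass of $\rho$ away from $\Gamma$ is smaller than any power of $\theta$, by the moment bounds. For smooth compactly supported $f$, the identity $\langle\cL[j(\Theta)f(\zeta)]\rangle=0$ gives $\langle ef\rangle\to0$. Equation~(\ref{gen}) then gives $\langle f''-W'f'\rangle\to0$.

The laws of $\zeta$ are tight, so they converge to the density proportional to $e^{-W}$. Therefore $D\to v_1^2\int\Phi'^2e^{-W}/\int e^{-W}=v_1^2\,\cC(m)$. This proves (b).

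\subsection{The giant peak}
\label{giant}

For the upper bound, apply the Lemma with $V=cQ$, constant $\lambda$, $\tau=1$ and $\nu$ uniform on a fixed ball. Equation~(\ref{dens}) gives $\beta=e^{-C/\theta}$, and Eq.~(\ref{master}) with $\Psi=X$ gives $D\le e^{C/\theta}$. The lower bound takes three steps.

{\it Choice of the force.} Let $u_1(\delta)$ and $u_3(\delta)$ be the smallest and largest roots of $h(u)=\delta$. Put
\[
\delta_0=\tfrac12(\delta_-+\delta_+),\qquad
8\kappa=\min\{u_--u_1(\delta_0),\ u_3(\delta_0)-u_+\}>0,
\]
and let $\bar u=2(kv-\ep^{-2})=2\langle P\rangle+O(\ep)$. At $\delta_0$, either $\bar u\ge u_1+\kappa$ or $\bar u\le u_3-\kappa$. We treat the first case. The second is the same with $u_3$ on $[\delta_0,\delta_++1]$.

By (a), $\bar u<u_1+\kappa$ at $\delta_--1$. By continuity there is a $\delta\in[\delta_--1,\delta_0]$, depending on $\theta$, at which $\bar u=u_1+\kappa$. On this whole interval $h'(u_1)$ is bounded away from zero. The estimates below, for the running state $\Gamma$ belonging to $u_1$, are therefore uniform in $\delta$. For small $\ep$ its velocity satisfies $|v-v_0|\ge\kappa/4k$.

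Let $\cK$ be the set where $z$ lies in a small closed ball about the equilibrium $u_1$. Choose the radius independently of $\ep$, so that $\cK$ is inside the basin of $\Gamma$ and $|2P-u_1|\le\kappa/2$ on it. All other zeros of $\bar G$ have $2P\ge u_1+8\kappa$. Hence $|\bar G|/(1+|P|)$ has a positive lower bound, independent of $\ep$, outside $\cK\cup\{2P\ge u_1+7\kappa\}$.

As $\theta\to0$, the laws $\rho$ have bounded moments and accumulate only at invariant measures of the flow. By Eq.~(\ref{conc}), $\langle|\bar G|\rangle$ is arbitrarily small when first $\ep$ and then $\theta$ are small. Thus
\[
\kappa=\bar u-u_1\ge7\kappa\,[1-\rho(\cK)]-\kappa/2-o(1),
\]
and so $\rho(\cK)\ge1/2$.

{\it Long stays near $\Gamma$.} Use the local functions of Eq.~(\ref{floq}) on a small set $\{\cV\le\eta\}$. For a small constant $\alpha>0$,
\[
\cL e^{\alpha\cV/\theta}\le\alpha\,(C-c\cV/\theta)\,e^{\alpha\cV/\theta}\le C .
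\]
Put $t_*=e^{\alpha\eta/2\theta}$. From any point with $\cV\le\eta/2$, the probability of leaving the set before $t_*$ is then at most $C/t_*$. Until the exit we have $\cL\cV\le-c\cV+C\theta$ and $|\cL\Theta-v_0|\le C(\eta+\theta)$. The martingale part of $\Theta$ has variance at most $C\theta t_*$. For small $\eta$ and large $R$, it follows that the event
\begin{equation}
\cV(Z_{t_*})\le R\theta,\qquad |X(t_*)-X(0)-v_0t_*|\le\tfrac14|v-v_0|\,t_* \label{event}
\end{equation}
has probability at least $0.9$ from every such point.

The flow maps $\cK$ into $\{\cV\le\eta/4\}$ in a fixed time. Stationarity therefore gives $\rho(\cV\le\eta/2)\ge0.4$, and then $\rho(\cV\le R\theta)\ge1/3$. From each point of the latter set, Eq.~(\ref{dens}) shows that the law of $Z_t$ dominates $c\nu$ for an interval of bounded times of length $\sqrt\theta$. Here $\nu$ is again uniform on the ball of radius $\sqrt\theta$ about $Z_*\in\Gamma$. Integrating the stationarity relation over time yields
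\begin{equation}
\rho\ge c\sqrt\theta\,\nu. \label{dom}
\end{equation}

{\it The variance.} Let $-\cL\chi=\dot X-v$. The martingale
\[
M_t=X(t)-X(0)-vt+\chi(Z_t)-\chi(Z_0)
\]
has stationary orthogonal increments under $\rho$, so $\mathbb E_\rho M_t^2=2Dt$.

Start the process from $\nu$. On the event (\ref{event}), wait a further bounded time, depending on $Z_{t_*}$, so that the conditional law of the endpoint dominates $c\nu$. With $X$ unwrapped, use the copy of $\nu$ at bounded distance from $Z_{t_*}$. Off that event, stop at $t_*$. This defines a stopping time $\tau\le t_*+C$.

On the dominated part of the law, $X(\tau)-X(0)-v\tau$ has the sign of $v_0-v$ and modulus at least $|v-v_0|t_*/2$. The event (\ref{event}) has probability at least $0.9$ from each starting point. So, on this part, the joint law of $(Z_0,Z_\tau)$ dominates $c\,\nu\otimes\nu$.

Under $\nu\otimes\nu$ the difference $\chi(Z_\tau)-\chi(Z_0)$ is symmetric. With probability at least $1/2$ it therefore does not oppose the sign of $v_0-v$. Using Eq.~(\ref{dom}), we obtain
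\[
c\,t_*^2\le\mathbb E_\nu M_\tau^2\le C\theta^{-1/2}\,\mathbb E_\rho M_\tau^2\le C\theta^{-1/2}D\,t_* .
\]
Hence $D\ge c\sqrt\theta\,e^{\alpha\eta/2\theta}$. This proves (c).

\subsection{The role of the dimer length}
\label{length}

For a commensurate dimer, $g$ vanishes for every $k$. In this case there is an exact statement that needs no small $\ep$. We return to the units of Eq.~(\ref{le}).

\medskip\noindent{\bf Proposition.} {\it Let $a_0\in2\pi\mathbb Z$, $F>\max U'$ and $\gamma^2(2K-\gamma^2/4)>\max|U''|^2$. As $T\to0$, $v$ and $D/D_\infty$ have the same limits as the velocity and the ratio $\gamma D/T$ of a monomer. In particular, these limits do not depend on $K$.}

\medskip\noindent{\it Proof.} After a shift of $X$ we have $\cU=\frac12[U(X+y)+U(X-y)]$, so $|\cU_y|\le|y|\max|U''|$. Put $\tilde\omega^2=2K-\gamma^2/4$ and $N=(\dot y+\gamma y/2)^2+\tilde\omega^2y^2$. Without noise,
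\[
\dot N=-\gamma N-2(\dot y+\gamma y/2)\,\cU_y\le-\big(\gamma-\max|U''|/\tilde\omega\big)N .
\]
Thus all orbits approach the invariant surface $y=\dot y=0$ exponentially.

On this surface $X$ obeys the monomer equation. Since $F>\max U'$, the velocity eventually lies between two positive constants. The kinetic energy $E=\dot X^2/2$ then satisfies $dE/dX=F-U'-\gamma\sqrt{2E}$, whose return map is a strict contraction. So the dimer has a linearly stable, globally attracting running state.

The linearized $X$ and $y$ equations decouple on it, so $\Theta$ can be taken to be the phase of the monomer. Equation~(\ref{phase}), whose proof applies to both systems, gives the result. \hfill$\square$

\medskip
The hypothesis holds for the values $\gamma=1$, $K=1.5$ used in Ref.~\cite{hpm}. For $U=\cos x$ it also holds whenever $\gamma^3\omega$ is fixed and $\ep$ is small, since $\gamma\omega=\sqrt{\gamma^3\omega}/\ep$. Take $\gamma^3\omega<3\sqrt3/8$. With the same $\gamma$ and $K$, a dimer of half-integer length then has an exponentially large resonance peak, while the low-temperature curve of a commensurate dimer shows no trace of the vibration at any $F>1$.

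\section{Conclusion}
\label{conclusion}

The resonant diffusion peak of a stiff dimer is controlled by the parameter $g$ of Eq.~(\ref{par}), which involves the dimer length as well as the damping and the coupling. As $T\to0$, the peak is proportional to $T$ below the threshold (\ref{thr}) and exponentially large above it. At the critical point $D$ has a finite nonzero limit, and Eq.~(\ref{C}) describes the crossover.

The Theorem is asymptotic. We have not computed how small $\ep$ and $T$ must be, and we do not claim quantitative agreement with the moderately damped simulations of Ref.~\cite{hpm}. The depinning peak has not been treated. For fixed $g>g_c$, the exact position and Arrhenius exponent of the giant peak remain to be determined.

\begin{thebibliography}{99}
\bibitem{costantini} G. Costantini and F. Marchesoni, Europhys. Lett. {\bf 48}, 491 (1999).
\bibitem{reimann} P. Reimann {\it et al.}, Phys. Rev. Lett. {\bf 87}, 010602 (2001).
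\bibitem{fusco} C. Fusco and A. Fasolino, Thin Solid Films {\bf 428}, 34 (2003).
\bibitem{braun} O. M. Braun, R. Ferrando, and G. E. Tommei, Phys. Rev. E {\bf 68}, 051101 (2003).
\bibitem{hpm} E. Heinsalu, M. Patriarca, and F. Marchesoni, {\it Dimer diffusion in a washboard potential}, arXiv:0708.2858.
\bibitem{goncalves} S. Gon\c calves, C. Fusco, A. R. Bishop, and V. M. Kenkre, {\it Bistability and hysteresis in the sliding friction of a dimer}, arXiv:cond-mat/0503725.
\bibitem{lin} S.-Z. Lin and A. E. Koshelev, {\it Linewidth of the electromagnetic radiation from Josephson junctions near cavity resonances}, arXiv:1305.1855.
\bibitem{scheer} D. Scheer, J. V\"oller, and F. Hassler, {\it The superconducting clock-circuit}, arXiv:2406.14435.
\bibitem{barato} A. C. Barato and U. Seifert, Phys. Rev. Lett. {\bf 114}, 158101 (2015).
\bibitem{pietzonka} P. Pietzonka, {\it Classical pendulum clocks break the thermodynamic uncertainty relation}, arXiv:2110.02213.
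\bibitem{lindner} B. Lindner, New J. Phys. {\bf 9}, 136 (2007).
\bibitem{speer} D. Speer, R. Eichhorn, M. Evstigneev, and P. Reimann, Phys. Rev. E {\bf 85}, 061132 (2012).
\bibitem{sokolov} B. Lindner and I. M. Sokolov, Phys. Rev. E {\bf 93}, 042106 (2016).
\bibitem{dm} F. Delarue and S. Menozzi, J. Funct. Anal. {\bf 259}, 1577 (2010).
\bibitem{msh} J. C. Mattingly, A. M. Stuart, and D. J. Higham, Stochastic Process. Appl. {\bf 101}, 185 (2002).
\bibitem{iooss} G. Iooss, J. Differential Equations {\bf 76}, 47 (1988).
\end{thebibliography}

\end{document}
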